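\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cok}{coker}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Periodic Index Jumps and the Covering Translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ma's index jump formula for elliptic complexes over end-periodic manifolds. The jump between two weights is the Euler characteristic of the quotient of the two weighted complexes, and we compute the cohomology of this quotient from the action of the covering translation. The proof needs only elementary Hilbert space theory and the snake lemma. It uses no Fourier-Laplace transform, meromorphic resolvent, excision or elliptic estimate. We also recover Ma's description of the weighted cohomology of the infinite cyclic cover.
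\end{abstract}

\maketitle

\section{\large \bf Introduction}

\subsection{\em Index Theory}\hfill

\vspace{3mm}

On a non-compact manifold, the index of an elliptic problem depends on the growth allowed at infinity. For the cylindrical ends of Atiyah-Patodi-Singer \cite{APS}, this dependence was determined by Lockhart-McOwen \cite{LM}. Taubes \cite{T} developed the Fredholm theory of elliptic complexes over periodic ends, and Ma \cite{Ma} found how the index of such a complex changes with the weight. The purpose of this paper is to give an elementary proof of Ma's formula.

We begin with the setting. Let $\pi:\tilde V\to V$ be an infinite cyclic cover of a closed manifold, $\tau$ the generating covering translation, and $\tilde f:\tilde V\to\R$ a smooth function with $\tilde f\circ\tau=\tilde f+1$. A lift of a cross-section of $V$ divides $\tilde V$ into a negative half $\tilde V_-$ and a positive half $\tilde V_+$. Let $Z=M\cup\tilde V_+$ with $M$ compact, and extend $\tilde f|_{\tilde V_+}$ to a smooth function $\rho$ on $Z$. Consider an elliptic complex of first order differential operators
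\[
0\longrightarrow C_0^\infty(Z,\tilde E_0)\xrightarrow{\ \partial^0\ }C_0^\infty(Z,\tilde E_1)\xrightarrow{\ \partial^1\ }\cdots\xrightarrow{\ \partial^{n-1}\ }C_0^\infty(Z,\tilde E_n)\longrightarrow0
\]
which over $\tilde V_+$ is pulled back from a complex $(E_j,\partial^j)$ on $V$. Fix an integer $k\geq n$. For $\delta\in\R$, completing the $j$-th term to $L^2_{k-j,\delta}=e^{-\delta\rho/2}L^2_{k-j}$ gives a complex $E_\delta(Z)$. It is called Fredholm if its cohomology is finite dimensional, and then we set $\ind E_\delta(Z)=-\chi(H^*(E_\delta(Z)))$.

The commutator $\sigma^j=[\partial^j,\tilde f]$ is the symbol of $\partial^j$ evaluated on $d\tilde f$, and it descends to $V$. For $z\in\C$, let $E_z(V)$ be the complex with terms $C^j_z=L^2_{k-j}(V,E_j)$ and differential
\begin{equation}\label{e:twist}
\partial_z=e^{z\tilde f}\,\partial\, e^{-z\tilde f}=\partial-z\sigma .
\end{equation}
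Write $\mathcal R=\C[u,u^{-1}]/\C[u]$. Ma's equivariant cohomology $\widehat H^*_z(V)$ is the cohomology of
\[
\widehat C_z=C_z\otimes\mathcal R,\qquad \widehat\partial_z=\partial_z-u\sigma=\partial_{z+u}.
\]
The index formula in the following statement is \cite[Theorem 1.1]{Ma}.

\begin{thm}\label{t:main}
Let $\delta_1>\delta_2$ be real numbers for which $E_{\delta_1}(Z)$ and $E_{\delta_2}(Z)$ are Fredholm, and put
\[
\Omega=\{z\in\C:\ \delta_2/2<\Rea z<\delta_1/2,\ \ 0\leq\Ima z<2\pi\}.
\]
Then $\bigoplus_{z\in\Omega}\widehat H^*_z(V)$ is finite dimensional, and there is a long exact sequence
\[
\cdots\to H^j(E_{\delta_1}(Z))\to H^j(E_{\delta_2}(Z))\to\bigoplus_{z\in\Omega}\widehat H^j_z(V)\to H^{j+1}(E_{\delta_1}(Z))\to\cdots.
\]
In particular,
\[
\ind E_{\delta_1}(Z)-\ind E_{\delta_2}(Z)=\sum_{z\in\Omega}\chi\left(\widehat H^*_z(V)\right).
\]
\end{thm}

Ma obtains the formula from a finer result on the cover \cite[Section 2.3]{Ma}. Let $E_{\tilde\delta}(\tilde V)$ be the pulled-back complex on $\tilde V$, completed with weight $\delta_1$ on $\tilde V_-$ and weight $\delta_2$ on $\tilde V_+$. Our proof of Theorem \ref{t:main} does not need this result, but one further lemma yields it as well.

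\begin{thm}\label{t:cover}
Under the hypotheses of Theorem \ref{t:main}, the maps $\varphi_z$ defined in \eqref{e:phi} induce isomorphisms
\[
\bigoplus_{z\in\Omega}\widehat H^j_z(V)\xrightarrow{\ \simeq\ }H^j(E_{\tilde\delta}(\tilde V)),
\]
which carry $\widehat H^j_z(V)$ onto the generalized $e^{-z}$-eigenspace of $\tau^*$. Both sides vanish for $j=n$, and $\widehat H^*_z(V)=0$ exactly when $E_z(V)$ is acyclic.
\end{thm}

The idea is to work with the algebraic quotient $Q=E_{\delta_2}(Z)/E_{\delta_1}(Z)$. Its cohomology is finite dimensional by hypothesis, and its Euler characteristic is the index jump. Since $Q$ sees only the end, $\tau^*$ acts on it, although it does not act on either weighted complex over $Z$. It remains to decompose $H^*(Q)$ into generalized eigenspaces. A weak convergence argument confines the eigenvalues to the open annulus $\{e^{-z}:z\in\Omega\}$, and inside the annulus the eigenspaces are found by a diagram chase.

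\subsection{\em Earlier Work}\hfill

\vspace{3mm}

For a single Dirac operator, the jump was computed by Mrowka-Ruberman-Saveliev \cite[Section 6]{MRS11} from the residues of a meromorphic inverse of the Fourier-Laplace transformed family. Ma extends this method to complexes. He passes to $\tilde V$ by excision and Taubes' Fredholm criterion, constructs a meromorphic family of contracting homotopies of $E_z(V)$ by solving a Mittag-Leffler problem, and then shifts contours. None of these steps occurs below. We do use his map $\varphi_z$, and his observation that its image consists of the generalized eigenvectors of $\tau^*$. Sections of this form are also familiar from Floquet theory \cite{KP}.

The argument closest to ours is that of Mrowka-Ruberman-Saveliev \cite{MRS14} for the DeRham complex. After excision, they use Miller's weighted DeRham theorem \cite{Mi} to pass to a finitely generated cellular complex over $\C[t,t^{-1}]$. They then study the kernel and cokernel of $t-\lambda$ on a sequence space with two weights. Our Proposition \ref{p:eigenspace} adapts this last step, which is in the tradition of Milnor \cite{Mil}. What allows us to dispense with a finite model is the use of $Q$ together with Proposition \ref{p:spectrum}. Expressing a change of index through a quotient of domains is standard for cone operators \cite{Le}. Recently Li \cite{Li} has also used eigenvectors of the deck transformation in place of an analytic continuation argument, for the Dolbeault complex on the cyclic cover of a class VII surface.

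\subsection*{Outline}
Section \ref{s:jump} contains the whole proof of Theorem \ref{t:main}, and Section \ref{s:cover} proves Theorem \ref{t:cover}. Neither relies on a result from the papers above. We do not revisit the gauge theoretic applications in \cite{Ma}.

\section{\large \bf Proof of the Jump Formula}\label{s:jump}

\subsection{\em The Quotient Complex}\hfill

\vspace{3mm}

We use metrics and connections pulled back from $V$, both on $\tilde V$ and on the end of $Z$. The $j$-th term of the complex $E_\delta(\tilde V)$ is the Hilbert space of locally $L^2_{k-j}$ sections of $\pi^*E_j$ with
\[
\|s\|_\delta^2=\int_{\tilde V}e^{\delta\tilde f}\sum_{l=0}^{k-j}|\nabla^ls|^2<\infty .
\]
Compactly supported smooth sections are dense in it. Write $T=\tau^*$. This operator commutes with $\partial$ and satisfies $\|Ts\|_\delta=e^{-\delta/2}\|s\|_\delta$. Hence
\begin{equation}\label{e:unitary}
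U_\delta:=e^{\delta/2}T\ \text{ is unitary on }E_\delta(\tilde V),\quad\text{and}\quad U_\delta^N\to0\ \text{ weakly as }N\to\pm\infty .
\end{equation}
Indeed, if $s$ and $s'$ have compact support, then $\langle U^N_\delta s,s'\rangle_\delta=0$ for large $|N|$. The general case follows by density.

From now on $\delta_1>\delta_2$ are as in Theorem \ref{t:main}. We set
\[
B_1=E_{\delta_1}(\tilde V),\qquad B_2=E_{\delta_2}(\tilde V),\qquad S=B_1+B_2,\qquad Q=S/B_1,
\]
where the sum is taken among locally Sobolev sections. The quotient $Q$ is a complex of vector spaces, and we put no topology on it. The translation $T$ is an automorphism of all four complexes.

Choose a smooth function $\beta$ on $\tilde V$ which is supported in the interior of $\tilde V_+$ and equals $1$ on $\tilde V_+$ outside a compact set. Multiplication by $\beta$, followed by extension by zero, transfers sections from $\tilde V$ to $Z$ and from $Z$ to $\tilde V$. It is bounded for each weight. Since $\delta_1>\delta_2$, we have $\beta B_1\subset B_2$ and $(1-\beta)B_2\subset B_1$. Therefore
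\begin{equation}\label{e:S}
S=\{s:\ (1-\beta)s\in B_1,\ \ \beta s\in B_2\}=E_{\tilde\delta}(\tilde V).
\end{equation}

\begin{lem}\label{l:quotient}
Multiplication by $\beta$ induces an isomorphism of complexes $Q\simeq E_{\delta_2}(Z)/E_{\delta_1}(Z)$. Thus there is a long exact sequence
\begin{equation}\label{e:les}
\cdots\to H^j(E_{\delta_1}(Z))\to H^j(E_{\delta_2}(Z))\to H^j(Q)\to H^{j+1}(E_{\delta_1}(Z))\to\cdots,
\end{equation}
and $H^*(Q)$ is finite dimensional.
\end{lem}

\begin{proof}
Let $s\in S$. By \eqref{e:S}, the section $\beta s$ lies in $E_{\delta_2}(Z)$, and it lies in $E_{\delta_1}(Z)$ if and only if $s\in B_1$. So the induced map is well defined and injective. It is a chain map because $[\partial,\beta]s$ has compact support. It is onto because, for $a\in E_{\delta_2}(Z)$, we have $\beta a\in B_2$ and $a-\beta(\beta a)$ has compact support. The last assertion follows from \eqref{e:les} and the Fredholm hypothesis.
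\end{proof}

\subsection{\em The Spectrum of the Translation}\hfill

\vspace{3mm}

We recall a standard consequence of the open mapping theorem: if the range of a bounded operator $A:X\to Y$ between Hilbert spaces has finite codimension, then it is closed. To see this, choose a finite dimensional complement $F$ of the range. The bounded bijection $(x,y)\mapsto Ax+y$ from $(\ker A)^\perp\oplus F$ to $Y$ is a homeomorphism, and it maps the closed subspace $(\ker A)^\perp$ onto the range.

\begin{prop}\label{p:spectrum}
Every eigenvalue of $T$ on $H^j(Q)$ has the form $e^{-z}$ with $z\in\Omega$.
\end{prop}

\begin{proof}
Every element of $Q$ has a representative in $B_2$. So every class in $H^j(Q)$ is represented by an element of
\[
\mathcal Z=\{s\in B_2^j:\ \partial s\in B_1^{j+1}\}.
\]
The map $s\mapsto(s,\partial s)$ identifies $\mathcal Z$ with a closed subspace of $B_2^j\oplus B_1^{j+1}$, which makes it a Hilbert space. The kernel of the surjection $p:\mathcal Z\to H^j(Q)$ is the range of the bounded operator
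\[
(B_1^j\cap B_2^j)\oplus B_2^{j-1}\longrightarrow\mathcal Z,\qquad(a,b)\longmapsto a+\partial b,
\]
where the intersection carries the norm $(\|a\|^2_{\delta_1}+\|a\|^2_{\delta_2})^{1/2}$. By Lemma \ref{l:quotient} this range has finite codimension, so it is closed. Thus $p$ is a continuous map to a finite dimensional space, and it takes weakly null sequences to null sequences.

Suppose that $x=p(s)$ is non-zero and $Tx=\lambda x$. Then $\lambda\neq0$, since $T$ is invertible. The sections $s_N=\lambda^{-N}T^Ns$ lie in $\mathcal Z$ and satisfy $p(s_N)=x$ for all $N\in\Z$. Putting $\mu_i=e^{\delta_i/2}\lambda$, we have $|\mu_2|<|\mu_1|$ and
\[
(s_N,\partial s_N)=\left(\mu_2^{-N}U_{\delta_2}^Ns,\ \ \mu_1^{-N}U_{\delta_1}^N\partial s\right)\in B_2^j\oplus B_1^{j+1}.
\]
If $|\mu_2|\geq1$, both scalar factors stay bounded as $N\to+\infty$. If $|\mu_1|\leq1$, both stay bounded as $N\to-\infty$. In either case \eqref{e:unitary} shows that $s_N\to0$ weakly in $\mathcal Z$, and so $x=0$, a contradiction. Hence $|\mu_2|<1<|\mu_1|$. This says that $e^{-\delta_1/2}<|\lambda|<e^{-\delta_2/2}$, as required.
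\end{proof}

\subsection{\em Index Comparison}\hfill

\vspace{3mm}

Fix $z\in\Omega$ and write $\lambda=e^{-z}$. For a finite sum $\boldsymbol\alpha=\sum_{l\geq0}\alpha_l\,u^{-l-1}\in\widehat C_z$, define
\begin{equation}\label{e:phi}
\varphi_z(\boldsymbol\alpha)=\Res_{u=0}\left(e^{-(z+u)\tilde f}\,\pi^*\boldsymbol\alpha\right)=e^{-z\tilde f}\sum_{l\geq0}\frac{(-\tilde f)^l}{l!}\,\pi^*\alpha_l .
\end{equation}
Since $\delta_2/2<\Rea z<\delta_1/2$, this section lies in $S$ by \eqref{e:S}. The residue expression, together with \eqref{e:twist} and $\tilde f\circ\tau=\tilde f+1$, gives
\[
\partial\varphi_z(\boldsymbol\alpha)=\varphi_z(\widehat\partial_z\boldsymbol\alpha),\qquad T\varphi_z(\boldsymbol\alpha)=\varphi_z(e^{-z-u}\boldsymbol\alpha).
\]
We therefore let $T$ act on $\widehat C_z$ as multiplication by the power series $e^{-z-u}$. Composing $\varphi_z$ with the projection $S\to Q$ then gives a $T$-equivariant chain map $\bar\varphi_z:\widehat C_z\to Q$.

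\begin{prop}\label{p:eigenspace}
The map $\bar\varphi_z$ induces an isomorphism from $\widehat H^j_z(V)$ onto the generalized $\lambda$-eigenspace of $T$ on $H^j(Q)$.
\end{prop}

\begin{proof}
Put $D=T-\lambda$. We first compare the actions of $D$ on the two complexes.

On $\widehat C_z$, the operator $D$ is multiplication by $\lambda(e^{-u}-1)$, which is $u$ times an invertible power series. So it is surjective, its kernel is $C_zu^{-1}$, and it is locally nilpotent, meaning that each element is killed by some power of it.

On $B_i$, we have $D=e^{-\delta_i/2}(U_{\delta_i}-e^{\delta_i/2}\lambda)$. This is invertible, because $U_{\delta_i}$ is unitary and $|e^{\delta_i/2}\lambda|\neq1$. Hence $D$ is surjective on $S=B_1+B_2$ and on $Q$. As $D$ is bijective on $B_1$, the projection $S\to Q$ identifies the kernels of $D$ on $S$ and on $Q$. Now $Ds=0$ means that $e^{z\tilde f}s$ is $\tau$-invariant, that is, $s=\varphi_z(\alpha u^{-1})$ for a unique $\alpha\in C_z$. So $\bar\varphi_z$ restricts to an isomorphism between the kernels of $D$ on $\widehat C_z$ and on $Q$.

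It follows that $\bar\varphi_z$ is injective. Otherwise its kernel, which is $D$-invariant, would contain a non-zero element of $\ker D$ by local nilpotence. We obtain a short exact sequence of complexes
\[
0\longrightarrow\widehat C_z\xrightarrow{\ \bar\varphi_z\ }Q\xrightarrow{\ q\ }K\longrightarrow0 .
\]
The operator $D$ is surjective on the first two terms, and their kernels correspond under $\bar\varphi_z$. By the snake lemma, $D$ is bijective on $K$, and therefore on $H^*(K)$.

Now pass to cohomology. The image of $q_*:H^*(Q)\to H^*(K)$ is a finite dimensional invariant subspace on which $D$ is injective, hence bijective. So $D$ is bijective on $\cok q_*$ too. But the connecting homomorphism embeds $\cok q_*$ equivariantly in $\widehat H^*_z(V)$, where $D$ is locally nilpotent. Hence $\cok q_*=0$, and the sequence
\[
0\longrightarrow\widehat H^j_z(V)\longrightarrow H^j(Q)\longrightarrow H^j(K)\longrightarrow0
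\]
is exact. Since $D$ is locally nilpotent on the left term and injective on the right term, the left term is exactly the generalized kernel of $D$ on $H^j(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The finite dimensional space $H^j(Q)$ is the direct sum of the generalized eigenspaces of $T$, and $z\mapsto e^{-z}$ is injective on $\Omega$. So Propositions \ref{p:spectrum} and \ref{p:eigenspace} show that the maps $\bar\varphi_z$ induce an isomorphism
\begin{equation}\label{e:iso}
\bigoplus_{z\in\Omega}\widehat H^j_z(V)\xrightarrow{\ \simeq\ }H^j(Q).
\end{equation}
This proves the finiteness assertion, and it turns \eqref{e:les} into the stated exact sequence. Taking Euler characteristics gives
\[
\sum_{z\in\Omega}\chi\left(\widehat H^*_z(V)\right)=\chi\big(H^*(E_{\delta_2}(Z))\big)-\chi\big(H^*(E_{\delta_1}(Z))\big)=\ind E_{\delta_1}(Z)-\ind E_{\delta_2}(Z).\qedhere
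\]
\end{proof}

\begin{rem}
The proof makes no non-degeneracy assumption on $V$, and it never uses ellipticity. The order of the operators does not matter either. If $\partial^j$ has order $m_j$, take Sobolev exponents $k_j\geq0$ with $k_{j+1}=k_j-m_j$. The conjugate $\partial_z=e^{z\tilde f}\partial e^{-z\tilde f}$ is still a polynomial in $z$ whose coefficients descend to $V$. With $\widehat\partial_z=\partial_{z+u}$, the statement and proof of Theorem \ref{t:main} are unchanged.
\end{rem}

\section{\large \bf Cohomology of the Cyclic Cover}\label{s:cover}

To pass from $Q$ to $S$, we need to know that $B_1$ is acyclic. This is part of Taubes' theory \cite[Section 4]{T}. We include a direct proof by translating a parametrix to infinity, as in the method of limit operators \cite{RRS}.

\begin{lem}\label{l:acyclic}
If $E_\delta(Z)$ is Fredholm, then $E_\delta(\tilde V)$ is acyclic.
\end{lem}

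\begin{proof}
In $E_\delta(Z)$ the space $\im\partial$ has finite codimension in $\ker\partial$, so it is closed. Let $h$ be the bounded operator which inverts $\partial:(\ker\partial)^\perp\to\im\partial$ and vanishes on $(\im\partial)^\perp$. Then $\partial h+h\partial=1-P$, where $P$ is a projection of finite rank.

Let $s\in E^j_\delta(\tilde V)$ be closed. Write $U=U_\delta$ and $s_N=\beta U^{-N}s\in E^j_\delta(Z)$, and let $N\to+\infty$. By \eqref{e:unitary} the sequence $s_N$ is bounded and weakly null, so $Ps_N\to0$ in norm. The norm of $U^{-N}s$ over any fixed compact set tends to zero, so $\partial s_N=[\partial,\beta]U^{-N}s\to0$ in norm as well. Thus $\partial hs_N=s_N+r_N$ with $r_N\to0$ in norm.

The sections $b_N=U^N\beta hs_N$ form a bounded sequence in $E^{j-1}_\delta(\tilde V)$, and
\[
\partial b_N=(\beta\circ\tau^N)^2s+U^N\beta r_N+U^N[\partial,\beta]hs_N .
\]
The first term tends to $s$ in norm, and the second tends to zero in norm. The third is bounded and its support leaves every compact set, so it tends to zero weakly. Hence the weak limit $b$ of a subsequence of $(b_N)$ satisfies $\partial b=s$.
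\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cover}]
By Lemma \ref{l:acyclic}, the projection $E_{\tilde\delta}(\tilde V)=S\to S/B_1=Q$ induces a $T$-equivariant isomorphism on cohomology. The first assertion now follows from \eqref{e:iso} and Proposition \ref{p:eigenspace}.

The space $E^n_{\delta_1}(Z)$ is dense in $E^n_{\delta_2}(Z)$, in which $\im\partial^{n-1}$ is closed and of finite codimension. So $H^n(E_{\delta_1}(Z))\to H^n(E_{\delta_2}(Z))$ is onto, and \eqref{e:les} gives $H^n(Q)=0$.

Finally, the exact sequence of complexes
\[
0\longrightarrow E_z(V)\xrightarrow{\ \alpha\mapsto\alpha u^{-1}\ }\widehat C_z\xrightarrow{\ u\ }\widehat C_z\longrightarrow0
\]
shows that $E_z(V)$ is acyclic if and only if $u$ acts bijectively on $\widehat H^*_z(V)$. As $u$ is locally nilpotent, this happens exactly when $\widehat H^*_z(V)=0$.
\end{proof}

\end{document}
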